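\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ssp}{\mathtt{sp}}
\newcommand{\Ex}{\mathbb{E}}

\title{Constant-Round Approximation Schemes for Topology Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized distributed algorithm that builds a light, bounded-degree $(1+\varepsilon)$-spanner of a wireless network in $O(1)$ rounds. The network is a $d$-dimensional $\alpha$-quasi unit ball graph. Messages are short, and nodes know the lengths of their edges but not their positions. The stretch and degree bounds always hold. The weight is $O(w(MST))$ in expectation, and also with high probability once the hop diameter is $\Omega(\log n)$. Damian, Pandit and Pemmaraju solved this problem in $O(\log n\cdot\log^* n)$ rounds, and the best bound since has been $O(\log^* n)$. We also find the full trade-off: in $\Theta(T)$ rounds and with failure probability $p$, the best possible ratio of spanner weight to MST weight is $\Theta(1+\log^*(\min\{n,1/p\})/T)$. In particular, deterministic algorithms need $\Omega(\log^* n)$ rounds. Finally, in doubling metrics the degree bound alone forces $\Omega(\log^* n)$ rounds, even with randomization.
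\end{abstract}

\section{Introduction}

For an edge-weighted graph $J$, write $\ssp_J(u,v)$ for the length of a shortest $uv$-path, $w(J)$ for the total weight and $\Delta(J)$ for the maximum degree. A spanning subgraph $G'$ of $G$ is a \emph{$t$-spanner} if $\ssp_{G'}(u,v)\le t\cdot\ssp_G(u,v)$ for all $u,v$. Its \emph{lightness} is $w(G')/w(MST(G))$, where $MST(G)$ is a minimum spanning tree. Damian, Pandit and Pemmaraju~\cite{DPP1} showed that a wireless network can compute a $(1+\varepsilon)$-spanner of itself, of constant degree and constant lightness, in $O(\log n\cdot\log^* n)$ rounds. Later work reduced this to $O(\log^* n)$~\cite{DPP2,EK}. In this paper we reduce it to $O(1)$ by making the weight guarantee probabilistic, and we prove that this concession is necessary.

\subsection{Network model}

We use the model of~\cite{DPP1}. The nodes are $n$ distinct points of $\mathbb R^d$, and $|uv|$ denotes Euclidean distance. A graph $G=(V,E)$ on these points is an \emph{$\alpha$-quasi unit ball graph} ($\alpha$-UBG) if all pairs at distance at most $\alpha$ are adjacent and no pair at distance more than $1$ is adjacent. The weight of an edge is its length. The case $\alpha=1$ is a \emph{unit ball graph} (UBG), and a UBG in the plane is a \emph{unit disk graph} (UDG). We take $G$ to be connected, since components can be treated separately, and we put
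\[ \omega=w(MST(G)). \]

Nodes have distinct identifiers of $O(\log n)$ bits and private random bits. Each node knows $n$, the identifiers of its neighbors and the lengths of its incident edges. It has no coordinates. Communication proceeds in synchronous rounds, in which each edge carries $O(1)$ words in each direction. A word is a string of $O(\log n)$ bits or one edge length, and local arithmetic on lengths is exact. At the end, every node outputs its incident spanner edges. Hidden constants may depend on $\varepsilon$, $\alpha$ and $d$, and we have not optimized them. By convention $\log^* x\ge1$.

\subsection{Our result}

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$, $0<\alpha\le1$ and $d\ge2$. There is a randomized algorithm that runs for $O(1)$ rounds on any $d$-dimensional $\alpha$-UBG $G$ and outputs a subgraph $G'$ with the following properties.
\begin{enumerate}
\item[(i)] For every outcome of the random bits, $G'$ is a $(1+\varepsilon)$-spanner of $G$, $\Delta(G')=O(1)$ and $w(G')=O(\omega\log^* n)$.
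\item[(ii)] $\Ex[w(G')]=O(\omega)$.
\item[(iii)] There is a constant $C$ such that $\Pr[w(G')>C(\omega+s)]\le e^{-s}$ for all $s\ge0$.
\end{enumerate}
\end{theorem}

The hop diameter of $G$ is $O(1+\omega)$ (see Lemma~\ref{lem:pack}). By (iii), the lightness is therefore $O(1)$ with high probability on all networks of hop diameter $\Omega(\log n)$. No constant-round algorithm achieves this on all networks, as the next theorem shows.

\begin{theorem}\label{thm:trade}
Let $T\ge1$ be an integer, let $0\le p\le1/2$, and put $q=\min\{n,1/p\}$, with $q=n$ if $p=0$.
\begin{enumerate}
\item[(i)] In the setting of Theorem~\ref{thm:main}, there is an $O(T)$-round algorithm that always outputs a $(1+\varepsilon)$-spanner of degree $O(1)$, and whose output has lightness $O(1+(\log^* q)/T)$ with probability at least $1-p$. It is deterministic if $p\le1/n$.
\item[(ii)] Fix $t\ge1$. Suppose that on every $n$-node UDG a $T$-round algorithm outputs, with probability at least $1-p$, a $t$-spanner of lightness at most $L$. Then $L=\Omega(1+(\log^* q)/T)$. This holds even with unbounded messages and no constraint on the degree.
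\end{enumerate}
\end{theorem}

Taking $p=0$ and $T=\log^* n$ in (i) recovers the previous best bound, and (ii) shows that it is optimal among deterministic algorithms.

Our last theorem shows that Theorem~\ref{thm:main} needs Euclidean geometry. A metric has \emph{doubling dimension} at most $\kappa$ if every ball can be covered by $2^\kappa$ balls of half its radius.

\begin{theorem}\label{thm:doubling}
Fix $t\ge1$ and an integer $\Delta\ge1$. Suppose that on every $n$-node UBG in a metric of doubling dimension at most $3$, an algorithm outputs, with probability at least $1/2$, a $t$-spanner of degree at most $\Delta$. Then it takes $\Omega(\log^* n)$ rounds, even with unbounded messages.
\end{theorem}

\subsection{Topology control}

In topology control, each node of an ad-hoc network keeps a few of its links, so that the remaining network is cheap and still has short routes. The three requirements of~\cite{DPP1} make this precise: stretch $1+\varepsilon$, constant degree and constant lightness.

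The same authors soon met all three in $O(\log^* n)$ rounds for Euclidean UBGs~\cite{DPP2}. In doubling metrics, their lightness bound was logarithmic in the aspect ratio. Eppstein and Khodabandeh~\cite{EK} obtained constant lightness and degree for UBGs in doubling metrics, again in $O(\log^* n)$ rounds, with both unbounded and short messages. To our knowledge this is the best earlier result for nodes without coordinates. Its bottleneck is a maximal independent set (MIS) computation. Theorem~\ref{thm:main} removes that bottleneck in Euclidean space, and Theorem~\ref{thm:doubling} shows that it cannot be removed in doubling metrics.

Constant-round constructions are known when nodes do know their coordinates. See Damian and Pemmaraju~\cite{DP} and Kanj, Perkovi\'c and Xia~\cite{KPX} for the plane, and Kanj, Xia and Zhang~\cite{KXZ} for three dimensions. Coordinates supply a common grid, which breaks symmetry at no cost. By Theorem~\ref{thm:trade}(ii), no deterministic algorithm can match these results from distances alone.

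Related phenomena are known for dominating sets. Lenzen and Wattenhofer~\cite{LW} proved a $\log^* n$ trade-off between time and approximation ratio on UDGs. Amiri, Siebertz and Wawrzyniak~\cite{ASW} give approximation schemes for covering problems in which random bits remove a necessary $\log^* n$ factor.

\subsection{Spanners in computational geometry}

The greedy algorithm scans pairs of points by increasing distance and joins a pair unless a short enough path already connects it. In $\mathbb R^d$ its output has constant degree and lightness; see~\cite{DN}. Gottlieb~\cite{Got} proved that light spanners also exist in doubling metrics. We use the following form of this fact, and it is the only result on spanner weight that we need.

\begin{theorem}[Borradaile, Le and Wulff-Nilsen~\cite{BLW}]\label{thm:blw}
Let $0<\varepsilon\le1/2$. Every finite metric of doubling dimension $\kappa\ge1$ has a $(1+\varepsilon)$-spanner of lightness $\varepsilon^{-O(\kappa)}$, namely the greedy spanner.
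\end{theorem}

\subsection{Summary of our contributions}

\begin{enumerate}
\item We build a hierarchy of cluster centers that tolerates failures of symmetry breaking. At coarse scales, nodes use short random colors in place of identifiers. A node whose color clashes is \emph{frozen}: it remains a center at all coarser scales and takes no further part in the competition. Computing independent sets at doubling radii, and paying only for the distance that information travels, is an idea of Kuhn, Moscibroda and Wattenhofer~\cite{KMW}. A randomized hierarchy with doubling radii was used for clustering in the plane by Gao et al.~\cite{Gao}.

\item We give a greedy algorithm whose stretch and degree do not depend on which nodes are frozen. It keeps the bins, lazy updates and covered edges of~\cite{DPP1}. The MIS that removes redundant edges there is replaced by two pruning passes, in the spirit of the Yao--Yao graph~\cite{LWWF}.

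\item We show that each frozen node adds only $O(1)$ to the weight. The proof avoids the leapfrog property used in~\cite{DPP1}. It charges our edges to a light spanner of our own spanner's metric, a device that goes back to Filtser and Solomon~\cite{FS}.

\item We prove the two lower bounds by applying the Ramsey method of~\cite{NS,CHW} to a dense ladder and to a snowflaked line.
\end{enumerate}

\section{Sequential Greedy Algorithm with Frozen Centers}\label{sec:seq}

We may assume $\varepsilon\le1/2$. Put
\[ t=1+\varepsilon,\qquad \delta=\varepsilon/36,\qquad W_j=2^{-j}\alpha/10,\qquad \rho_j=\delta W_j\qquad(j\ge0). \]
The bin $E_0$ holds the \emph{long} edges, those of length more than $W_1$. For $j\ge1$, the bin $E_j$ holds the \emph{short} edges with length in $(W_{j+1},W_j]$. Thus for every $j\ge0$, each edge of $E_j$ has length in $(W_j/2,\,2^{-j}]$.

A set is \emph{$r$-separated} if its points are pairwise more than $r$ apart. We write $B(u,r)$ for the set of nodes within distance $r$ of $u$.

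\begin{lemma}\label{lem:pack}
Let $S\subseteq V$ be $r$-separated.
(a) A ball of radius $R$ contains at most $(1+2R/r)^d$ points of $S$.
(b) If $|S|\ge2$, then $|S|\le2\omega/r$.
\end{lemma}
\begin{proof}
For (a), compare the volumes of disjoint balls of radius $r/2$ with that of a ball of radius $R+r/2$. For (b), shortcut a walk around $MST(G)$ to a tour of $S$. The tour has length at least $r|S|$ and at most $2\omega$.
\end{proof}

Alternate nodes of a path with fewest hops are $\alpha$-separated, so (b) gives the bound on the hop diameter mentioned after Theorem~\ref{thm:main}.

\subsection{Computing Cluster Centers}

The construction has an integer parameter $a\ge0$ and \emph{palette sizes} $P_0,\dots,P_{a-1}$, which are chosen in Section~\ref{sec:palettes}. Let $m>a$ be so large that $W_m$ is less than the smallest distance between two nodes. The result will not depend on $m$.

\begin{center}\begin{minipage}{0.93\linewidth}
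\hrule\smallskip
Algorithm \texttt{CENTERS}
\smallskip\hrule\smallskip
Set $S_m=V$ and $X_m=\emptyset$. For each \emph{level} $j=m-1,\dots,0$:
\begin{enumerate}
\item Let $\Gamma_j$ be the graph on $S_{j+1}$ that joins nodes at distance at most $\rho_j$.
\item If $j\ge a$, color each node of $\Gamma_j$ by its identifier. Otherwise give each node an independent uniform color from $\{1,\dots,P_j\}$.
\item \emph{Freeze} every node that has the same color as one of its neighbors in $\Gamma_j$. Let $X_j$ be $X_{j+1}$ together with the newly frozen nodes.
\item Let $S_j$ be an MIS of the subgraph of $\Gamma_j$ induced by the unfrozen nodes.
\end{enumerate}
\hrule
\end{minipage}\end{center}

The \emph{centers} of level $j$ are the nodes of $N_j=S_j\cup X_j$. We write $X=X_0$ for the set of all frozen nodes. The MIS in Step~4 is computed by a deterministic rule, specified in Section~\ref{sec:dcenters}.

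\begin{lemma}\label{lem:centers}
Let $D=5^d$ and $\nu_j=2^{j+2}\omega/\rho_0$. For every level $j$ and every outcome of the colors:
\begin{enumerate}
\item[(a)] $S_j$ is $\rho_j$-separated and $\Delta(\Gamma_j)<D$;
\item[(b)] every node is within distance $2\rho_j$ of $N_j$;
\item[(c)] at most $\nu_j$ nodes of $\Gamma_j$ have a neighbor in $\Gamma_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $S_m$ is $\rho_m$-separated by the choice of $m$, and $S_j$ is $\rho_j$-separated because it is independent in $\Gamma_j$. Since $\rho_j=2\rho_{j+1}$, Lemma~\ref{lem:pack}(a) gives the degree bound. A node of $N_{j+1}\setminus N_j$ is within $\rho_j$ of $S_j$ by maximality. Hence every node is within $\sum_{i\ge j}\rho_i=2\rho_j$ of $N_j$. If $\Gamma_j$ has an edge, then $|S_{j+1}|\le2\omega/\rho_{j+1}=\nu_j$ by Lemma~\ref{lem:pack}(b).
\end{proof}

Frozen centers may be crowded together. They never enter a later graph $\Gamma_j$, so a failure at one level does not affect the degree bound at the next.

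\subsection{Processing the Edges}

The bins are processed in \emph{phases} $j=m-1,\dots,0$, shortest edges first. We start from the edgeless graph $H_m$ on $V$. Phase $j$ adds some edges of $E_j$ to $H_{j+1}$ and produces $H_j$. The output is $G'=H_0$.

At the start of phase $j$, each node joins the \emph{cluster} of its nearest center in $N_j$, with ties broken by identifier. By Lemma~\ref{lem:centers}(b), a cluster lies within $2\rho_j$ of its center.

\subsubsection{Selecting Candidate Edges}

Fix $\theta\in(0,\pi/4)$ with $t(\cos\theta-\sin\theta)\ge1$. For $j\ge1$, an edge $\{u,v\}\in E_j$ is \emph{covered} if $H_{j+1}$ has an edge $\{u,z\}$ with $\angle vuz\le\theta$, or an edge $\{v,z\}$ with $\angle uvz\le\theta$. It is a \emph{candidate} if it is not covered and
\begin{equation}\label{eq:cand}
\ssp_{H_{j+1}}(u,v)>t\,|uv|.
\end{equation}
In phase $0$, every long edge is a candidate. Covered edges are handled by the following standard fact, which~\cite{DPP1} takes from Czumaj and Zhao~\cite{CZ}.

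\begin{lemma}\label{lem:cz}
If $0<|uz|\le|uv|$ and $\angle vuz\le\theta$, then $|zv|<|uv|$ and $|uz|+t|zv|\le t|uv|$.
\end{lemma}
\begin{proof}
Let $\phi=\angle vuz$. Going from $z$ to its projection on the segment $uv$, and then to $v$, gives $|zv|\le|uv|-(\cos\phi-\sin\phi)|uz|\le|uv|-|uz|/t$.
\end{proof}

\subsubsection{Removing Redundant Candidates}

Call the endpoint of a candidate with the smaller identifier its \emph{tail}, and the other its \emph{head}. Order the candidates lexicographically by the identifiers of tail and head. We make two passes.
\begin{itemize}
\item[(A)] Each cluster scans, in order, the candidates whose tail it contains. It \emph{proposes} a candidate if its head is more than $\rho_j$ from the head of every edge that this cluster has already proposed in this phase.
\item[(B)] Each node scans, in order, the proposed edges of which it is the head. It \emph{accepts} an edge if its tail is more than $\rho_j$ from the tail of every edge that this node has already accepted in this phase.
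\end{itemize}
The accepted edges are added to $H_{j+1}$. The \emph{owner} of such an edge is the center of the cluster that proposed it.

\begin{lemma}\label{lem:prune}
Let $K=(5+2/\rho_0)^d$. In phase $j$:
\begin{enumerate}
\item[(a)] each cluster proposes at most $K$ edges, each node accepts at most $K$ edges, and the degree of each node grows by at most $2K$;
\item[(b)] for each candidate $\{u,v\}$, some accepted edge $\{u',v'\}$ has $|uu'|+|vv'|\le6\rho_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The heads of a cluster's proposals are $\rho_j$-separated and lie within $2\rho_j+2^{-j}$ of its center. Since $2^{-j}=\rho_j/\rho_0$, Lemma~\ref{lem:pack}(a) bounds their number by $K$. The same argument applies to the tails of the edges accepted by one node. So a node is the tail of at most $K$ new edges and the head of at most $K$.

(b) Let $u$ be the tail. The cluster of $u$ proposes an edge with some tail $y$ and some head $v'$ such that $|vv'|\le\rho_j$. Here $|uy|\le4\rho_j$. The node $v'$ then accepts an edge whose tail $u'$ has $|yu'|\le\rho_j$.
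\end{proof}

\subsection{The Three Properties}

The three theorems of this subsection hold for every outcome of \texttt{CENTERS}.

\begin{theorem}\label{thm:stretch}
Every edge $\{u,v\}\in E_j$ satisfies $\ssp_{H_j}(u,v)\le t|uv|$. Consequently $G'$ is a $t$-spanner of $G$.
\end{theorem}
\begin{proof}
We use induction on $|uv|$. A shorter edge lies in a bin $E_i$ with $i\ge j$, and $H_i\subseteq H_j$. So we may assume that all shorter edges of $G$ have stretch at most $t$ in $H_j$.

Suppose first that $\{u,v\}$ is not a candidate, so that $j\ge1$. If~\eqref{eq:cand} fails, we are done. Otherwise the edge is covered, say by $\{u,z\}\in H_{j+1}$. Then $|uz|\le W_{j+1}<|uv|$. Lemma~\ref{lem:cz} gives $|zv|<|uv|\le\alpha$, so $\{z,v\}$ is a shorter edge of $G$. Hence $\ssp_{H_j}(u,v)\le|uz|+t|zv|\le t|uv|$.

Now let $\{u,v\}$ be a candidate, and take $\{u',v'\}$ from Lemma~\ref{lem:prune}(b). We have $6\rho_j<W_j/2<\min\{\alpha,|uv|\}$. So each of the pairs $u,u'$ and $v,v'$ either coincides or forms a shorter edge of $G$. Also $|u'v'|\le|uv|+6\rho_j$. Therefore
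\[ \ssp_{H_j}(u,v)\le 6t\rho_j+|uv|+6\rho_j\le|uv|+18\rho_j=|uv|+\varepsilon W_j/2\le t|uv|. \qedhere\]
\end{proof}

\begin{theorem}\label{thm:degree}
$\Delta(G')=O(1)$.
\end{theorem}
\begin{proof}
Partition the directions of $\mathbb R^d$ into $c=c(\theta,d)$ classes of angular diameter at most $\theta$. Consider two short edges of $G'$ that leave a node $u$ in directions of the same class. They were added in the same phase, since otherwise the later one would have been covered by the earlier one. By Lemma~\ref{lem:prune}(a), $u$ has at most $2K$ short edges per class and at most $2K$ long edges. Thus $\Delta(G')\le2K(c+1)$.
\end{proof}

\begin{theorem}\label{thm:weight}
$w(G')=O(\omega+|X|)$.
\end{theorem}
\begin{proof}
The owner of an edge added in phase $j$ lies in $X$ or in $S_j$. We split the edges into three groups.

\smallskip\noindent\textbf{Edges with a frozen owner.}
A center owns at most $K$ edges in phase $j$, each of length at most $2^{-j}$. Summing over phases, these edges weigh at most $2K|X|$.

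\smallskip\noindent\textbf{Long edges with owner in $S_0$.}
These weigh at most $K|S_0|\le K(1+2\omega/\rho_0)$. If there is any long edge then $\omega>W_1$, so this bound is $O(\omega)$.

\smallskip\noindent\textbf{Edges of phases $j\ge1$ with owner in $S_j$.}
Let $H^+$ be $H_1$ together with all pairs of nodes at distance more than $W_1$, whether or not they are adjacent in $G$. All its edges are weighted by Euclidean length. Any other pair of nodes is a short edge of $G$, so Theorem~\ref{thm:stretch} gives
\[ |uv|\le\ssp_{H^+}(u,v)\le2|uv|\qquad\text{for all }u,v\in V. \]
In a ball of radius $R$ of the metric $\ssp_{H^+}$, take a maximal subset that is $R/4$-separated in the Euclidean sense. It has at most $9^d$ points, and the $\ssp_{H^+}$-balls of radius $R/2$ around them cover the ball. So this metric has doubling dimension at most $4d$. Its minimum spanning tree weighs at most $2\omega$. Apply Theorem~\ref{thm:blw} to it, and replace each edge of the resulting spanner by a shortest path of $H^+$. We obtain a subgraph $F\subseteq H^+$ with
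\[ w(F)=O(\omega)\qquad\text{and}\qquad \ssp_F(u,v)\le t\cdot\ssp_{H^+}(u,v)\ \text{ for all }u,v. \]

Let $e=\{u,v\}$ be added in phase $j\ge1$, with tail $u$ and owner $x\in S_j$. Since $e\in H^+$, the graph $F$ has a $uv$-path of length at most $t|uv|\le2W_j$. By~\eqref{eq:cand}, this path contains an edge $f\notin H_{j+1}$. Every edge of $H^+$ outside $H_{j+1}$ is longer than $W_{j+1}$. Hence
\[ W_j/2<w(f)\le2W_j, \]
and both ends of $f$ are within $2W_j+2\rho_j$ of $x$. Charge $w(e)$ to $f$.

Now fix $f\in F$. The last display allows at most two values of $j$. For each of them, $S_j$ is $\rho_j$-separated, so at most $(5+4/\delta)^d$ owners can charge $f$. Each owner charges at most $K$ edges, each of length at most $W_j<2w(f)$. The total charge to $f$ is thus at most $4K(5+4/\delta)^d\,w(f)$, and the third group weighs $O(w(F))=O(\omega)$.
\end{proof}

\section{Distributed Greedy Algorithm with Frozen Centers}\label{sec:dist}

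We now implement the algorithm of Section~\ref{sec:seq} in the network. All parts except \texttt{CENTERS} take $O(1)$ rounds. The time for \texttt{CENTERS} depends on the palettes, which we choose last.

\subsection{Learning the Local Geometry}

\begin{lemma}\label{lem:geom}
In $2d$ rounds, every node $u$ can learn all distances between nodes of $B(u,\alpha/2)$.
\end{lemma}
\begin{proof}
The set $B=B(u,\alpha/2)$ is a clique of $G$, and $u$ knows its members. Node $u$ maintains affinely independent landmarks $z_0=u,z_1,\dots,z_i\in B$, together with the distance from each node of $B$ to each landmark. For $v\in B$, these distances determine $|uv|$ and the inner products $\langle v-u,z_l-u\rangle$. They therefore determine the projection of $v$ on the affine hull of the landmarks, and the distance from $v$ to that hull.

If some node of $B$ lies off the hull, $u$ makes it the next landmark. It sends the identifier of this landmark to all nodes of $B$, and each replies with its distance to it. After at most $d$ such exchanges the hull contains $B$, and $u$ knows $B$ up to an isometry. All nodes can do this at once, since in each exchange an edge carries one query and one reply in each direction.
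\end{proof}

In a \emph{step of reach $r$}, every node $u$ replaces its state by a function of the identifiers, states and mutual distances of the nodes in $B(u,r)$. By the triangle inequality, consecutive steps of reach $r_1,r_2,\dots$ form a single step of reach $\sum r_i$. After the preprocessing of Lemma~\ref{lem:geom}, a step of reach at most $\alpha/2$ takes \emph{one round}, provided that the states at its start fit in a message. Each node just sends its state to its neighbors and evaluates the function.

\subsection{Distributed Computation of Cluster Centers}\label{sec:dcenters}

We use Linial's color reduction~\cite{Lin}. It turns a proper $P$-coloring of a graph of degree less than $D$ into a proper $O(D^2)$-coloring in $O(\log^* P)$ iterations. In each iteration, a node computes its new color from its own color and those of its neighbors. Scanning the $O(D^2)$ color classes one at a time then yields an MIS. This is our rule for Step~4 of \texttt{CENTERS}. It applies because the unfrozen nodes are properly colored and $\Delta(\Gamma_j)<D$.

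Hence level $j$ consists of $O(\log^* n)$ steps of reach $\rho_j$ if $j\ge a$, and of $O(\log^* P_j)$ such steps if $j<a$. These numbers of steps are known in advance.

The sets $N_j$ are nested. Define the \emph{rank} of a node $v$ as the least $j$ with $v\in N_j$.

\begin{theorem}\label{thm:dcenters}
Suppose that $\sum_{j<a}\log P_j=O(\log n)$, and let
\[ \Lambda=2^{-a}\log^* n+\sum_{j<a}2^{-j}\log^* P_j. \]
Then every node can compute its rank in $O(1+\Lambda)$ rounds.
\end{theorem}
\begin{proof}
Each node draws its random colors for all levels at the outset. Its state consists of these colors, its current color in the MIS subroutine and $O(1)$ status bits, so it fits in a message. The steps of all levels have total reach $O(\Lambda)$.

Let $m_0\ge a$ be the least index such that the steps of all levels $j\ge m_0$ have total reach at most $\alpha/2$. This index is known to all nodes. These levels form one step and take one round. A node $u$ does not need to know $m$ for this, because levels finer than the smallest distance in $B(u,\alpha/2)$ change nothing in that ball.

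The remaining steps form a fixed sequence, and each has reach at most $\rho_0<\alpha/4$. Cut this sequence into consecutive batches of total reach at most $\alpha/2$, so that every batch but the last has total reach at least $\alpha/4$. There are $O(1+\Lambda)$ batches, and each takes one round.
\end{proof}

\subsection{Distributed Processing of Short Edges}

\begin{theorem}\label{thm:dshort}
Once the ranks are known, every node can determine its edges in $H_1$ in one round.
\end{theorem}
\begin{proof}
A rank fits in one word. Indeed, a node of rank $j+1$ was discarded at level $j$, so it has an incident edge with length in $(\rho_{j+1},\rho_j]$, and that length encodes the rank.

Let the state of a node be its rank and its edges in the current spanner. We claim that phase $j\ge1$ is a step of reach $5W_j$. Note that $E_j$ is determined by distances, since $W_j\le\alpha$.

The edges that a node $v$ accepts depend only on the proposals of the clusters that meet $B(v,W_j)$. These clusters lie in $B(v,W_j+4\rho_j)$. For a node $y$ in this ball, the cluster of $y$ is determined within $B(y,2\rho_j)$. The candidates with tail $y$ are determined within $B(y,2W_j)$, because that ball contains every path relevant to~\eqref{eq:cand} and every possible covering edge. So the decisions of $v$ are determined within $B(v,4W_j)$. The tail of a candidate is within $W_j$ of its head, and the claim follows.

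All phases $j\ge1$ together thus form a step of reach $\sum_{j\ge1}5W_j=\alpha/2$. At its start, the state of a node is just its rank. As before, no node needs to know $m$.
\end{proof}

\subsection{Distributed Processing of Long Edges}

\begin{theorem}\label{thm:dlong}
Once the ranks are known, phase $0$ takes $O(1)$ rounds.
\end{theorem}
\begin{proof}
The center of each node is the node itself or a neighbor, so the clusters are formed in two rounds. Since $\rho_0\le\alpha$, a node that is given an identifier can tell from its own edges whether the node with that identifier is within $\rho_0$ of it.

In pass (A), call a candidate \emph{live} if its head is more than $\rho_0$ from the heads of all proposals made so far by the cluster of its tail. The next proposal of a cluster is its first live candidate. All clusters repeat the following four rounds in parallel.
\begin{enumerate}
\item Each member reports to its center the first live candidate of which it is the tail.
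\item The center announces the first of these to its members as the next proposal. Let $v^*$ be its head.
\item Each member sends the identifier of $v^*$ to the heads of its live candidates.
\item Each such head replies whether it is within $\rho_0$ of $v^*$.
\end{enumerate}
An edge carries messages only for the clusters of its two endpoints, so the bandwidth suffices. By Lemma~\ref{lem:prune}(a), the pass ends after $K$ repetitions. The tails then tell the heads which edges were proposed.

In pass (B), each head repeatedly accepts its first remaining proposal and sends the identifier of that edge's tail to the tails of the others. It discards the proposals whose tails report being within $\rho_0$ of that node. This also ends after $K$ repetitions, and one more round informs the tails of the accepted edges.
\end{proof}

\subsection{Choosing the Palettes}\label{sec:palettes}

By Theorems~\ref{thm:stretch} and~\ref{thm:degree}, the stretch and degree bounds hold for every choice of palettes. By Theorem~\ref{thm:weight} and the results of this section, it remains to bound $|X|$ and $\Lambda$. No node is frozen at a level $j\ge a$, and at most $\nu_j$ nodes are frozen at any level $j$. We will use
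\begin{equation}\label{eq:sums}
\sum_{j<b}\nu_j\le\frac{2^{b+2}\omega}{\rho_0}\quad(b\ge0),
\qquad\qquad
\mu:=\sum_{j\ge0}\frac{D\nu_j}{4^j}=\frac{8D\omega}{\rho_0}=O(\omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a\ge0$ be least with $2^a\ge\log^* n$, and let $P_j=4^j$. Then $\sum_{j<a}\log P_j=O(a^2)$ and $\Lambda=O(1)$, so the algorithm takes $O(1)$ rounds. By~\eqref{eq:sums}, we always have $|X|=O(2^a\omega)=O(\omega\log^* n)$. This proves (i).

Reveal the random colors level by level, and within a level in order of identifier. A \emph{collision} occurs when a node draws the color of a neighbor in $\Gamma_j$ that was revealed earlier. Let $Y$ be the total number of collisions. Every frozen node either collides or is a $\Gamma_j$-neighbor of a node that collides, so $|X|\le DY$.

Condition on the levels above $j$, which fixes $\Gamma_j$. At most $\nu_j$ nodes can collide at level $j$. Each does so with probability at most $D/4^j$, whatever was revealed before it. Hence $\Ex[Y]\le\mu$, which proves (ii).

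An indicator $I$ of mean at most $x$ satisfies $\Ex[e^I]\le1+(e-1)x\le e^{2x}$. Applying this conditionally, node by node and level by level, gives
\[ \Ex[e^Y]\le\prod_{j<a}\exp(2D\nu_j/4^j)\le e^{2\mu}. \]
By Markov's inequality, $\Pr[Y>2\mu+s]\le e^{-s}$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trade}(i)]
Let $a,b\ge0$ be least with $2^aT\ge\log^* n$ and $2^bT\ge\log^* q$. Then $b\le a$. Put $P_j=1$ for $j<b$, and $P_j=4^j\lceil q\rceil$ for $b\le j<a$. In the latter range $\log^* P_j=O(j+\log^* q)$, so $\Lambda=O(T)$.

We have $\sum_{j<a}\log P_j=O(a^2+(a-b)\log q)$. If $q\ge\log n$, then $\log^* n\le2\log^* q$, and so $a\le b+1$. Otherwise $\log q\le\log\log n$. In both cases the sum is $O(\log n)$, and the algorithm takes $O(T)$ rounds.

By~\eqref{eq:sums}, the levels $j<b$ freeze $O(2^b\omega)=O((1+(\log^* q)/T)\,\omega)$ nodes. If $p\le1/n$, then $a=b$, no other node is frozen and no random bit is used. Otherwise $q=1/p$. A node is then frozen at level $j\ge b$ with probability at most $D/P_j\le pD/4^j$, so these levels freeze at most $p\mu$ nodes in expectation. With probability at least $1-p$, they freeze at most $\mu=O(\omega)$ nodes.
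\end{proof}

\section{Lower Bounds}

In both instances below, the geometry looks the same from every node in a long stretch of the network. Ramsey's theorem then forces all these nodes to behave alike.

Let $R(g,\ell,c)$ be the least $R$ such that, for every $c$-coloring of the $g$-subsets of an $R$-set, some $\ell$-subset has all its $g$-subsets of one color. The bound of Erd\H{o}s and Rado~\cite{ER} gives
\begin{equation}\label{eq:ramsey}
\log^* R(g,\ell,c)=O(g+\log^*\ell+\log^* c).
\end{equation}

Given the stretch $t$, the running time $T\ge1$ and an integer $k\ge1$, put
\[ h=k(T+1),\qquad \ell=6h\lceil t^2\rceil. \]
A \emph{block} is a row of positions $1,\dots,\ell$. Position $i$ is \emph{inner} if $h<i\le\ell-h$. At least half of the positions are inner, and so are all positions within $t^2k$ of the middle position $\ell/2$. A \emph{labeling} assigns increasing labels from an ordered pool to the positions. A label determines the identifiers of the nodes at its position and carries their random bits.

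\begin{lemma}\label{lem:ramsey}
Suppose that each inner position $i$ has one of $c$ \emph{types}. Suppose also that this type is a function of the labels at positions $i-h,\dots,i+h$ and their random bits, and that the function is the same for all inner positions and all labelings. If the pool has $R=R(2h+1,\ell,c)$ labels, then under some labeling all inner positions have the same type with probability at least $2^{-R}$.
\end{lemma}
\begin{proof}
Fix the random bits of all $R$ labels. The type function is then a $c$-coloring of the $(2h+1)$-subsets of the pool, so some labeling gives all inner positions the same type. This holds for every outcome of the bits, and there are at most $2^R$ labelings.
\end{proof}

\subsection{Lightness in the Plane}

\begin{proof}[Proof of Theorem~\ref{thm:trade}(ii)]
Since $L\ge1$, it suffices to show that $\log^* q=O(LT)$. Let $k=\lceil13L\rceil$ and $R=R(2h+1,\ell,2)$. We show that $q\le2^R$, and then~\eqref{eq:ramsey} gives $\log^* q=O(h)=O(LT)$. Suppose instead that $2^R<q$. Then $2\ell\le2R<n$ and $2^{-R}>p$.

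Position $i$ holds the two nodes $u_i=(i/k,0)$ and $v_i=(i/k,1/2)$. Place the other $n-2\ell$ nodes on the open segment from $(0,0)$ to $u_1$, and let $G$ be the resulting UDG. The two rows and one edge between them form a spanning tree, so $\omega\le2\ell/k+1/2\le3\ell/k$.

The pool is $\{1,\dots,R\}$. Label $s$ gives the identifiers $2s-1$ and $2s$ to the lower and upper node. The extra nodes receive the unused identifiers in $\{1,\dots,n\}$.

The type of an inner position $i$ records whether $u_i$ outputs an edge to the upper row. In $T$ rounds, $u_i$ learns only about nodes within distance $T+1$. These lie at positions $i-h,\dots,i+h$, in the same pattern for every inner $i$. So Lemma~\ref{lem:ramsey} applies, and under some labeling all inner positions have the same type with probability more than $p$. We show that the algorithm fails whenever this happens.

If every inner $u_i$ outputs an edge to the upper row, the output has at least $\ell/2$ edges of length at least $1/2$. Its weight is then at least $\ell/4\ge k\omega/12>L\omega$.

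If no inner $u_i$ does so, consider the edge $\{u_{\ell/2},v_{\ell/2}\}$ of length $1/2$. A path of length at most $t/2$ from $u_{\ell/2}$ visits only inner positions, so it cannot reach the upper row. The output is then not a $t$-spanner.
\end{proof}

\subsection{Degree in Doubling Metrics}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Let $Q=\lfloor t^4\rfloor+1$ and $k=Q^\Delta$. Give the set $\{1,\dots,n\}$ the metric $\sqrt{|i-i'|/k}$. A ball of radius $r$ lies in an interval of length $2kr^2$. Split this interval into eight equal parts. The points of each part lie in the ball of radius $r/2$ around any one of them, so the doubling dimension is at most $3$. In the UBG, $i$ and $i'$ are adjacent exactly when $0<|i-i'|\le k$.

Let the algorithm run for $T\ge1$ rounds, and put $R=R(2h+1,\ell,4^k)$. We show that $n<R2^R$. Since $k$ is a constant, \eqref{eq:ramsey} then gives $\log^* n=O(T)$.

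Suppose that $n\ge R2^R$. Choose $2^R$ disjoint blocks of $\ell$ consecutive nodes, and give each block its own pool of $R$ identifiers from $\{1,\dots,n\}$. The type of an inner node $i$ is the set of offsets $i'-i$ of the edges $\{i,i'\}$ that it outputs. There are $4^k$ types, and the view of $i$ is confined to positions $i-h,\dots,i+h$. Label each block as in Lemma~\ref{lem:ramsey}, and give the unused identifiers to the other nodes. The types in different blocks depend on disjoint sets of random bits. So with probability at least $1-1/e>1/2$, some block has a common type $A$ at all its inner nodes.

Assume that this happens and that the output is a $t$-spanner. Let $i$ be the middle node of that block, and let $s\in\{1,Q,\dots,Q^\Delta\}$. The output has a path from $i$ to $i+s$ of length at most $t\sqrt{s/k}\le t$. This path stays within $t^2k$ positions of $i$, so its offsets $s_1,s_2,\dots$ all belong to $A$. They satisfy
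\[ \sum_l\sqrt{|s_l|}\le t\sqrt s\qquad\text{and}\qquad\sum_l|s_l|\ge s. \]
Let $\sigma=\max_l|s_l|$. The first inequality gives $\sigma\le t^2s$. The two together give $s\le\sqrt\sigma\cdot t\sqrt s$, that is, $\sigma\ge s/t^2$. Hence $A$ has an element whose absolute value lies in $[s/t^2,t^2s]$.

Because $Q>t^4$, these intervals are disjoint for the $\Delta+1$ values of $s$. So $|A|>\Delta$, and the degree bound is violated. The algorithm therefore fails with probability more than $1/2$, a contradiction.
\end{proof}

\section{Future work}

Theorem~\ref{thm:trade} settles the dependence on $n$, but the dependence on $\varepsilon$ remains open. We do not know whether a constant-round algorithm without coordinates can match the best centralized bounds on degree and lightness as functions of $\varepsilon$. Also, Lemma~\ref{lem:geom} relies on exact distances. It would be useful to know how much measurement error a constant-round algorithm can tolerate.

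\end{document}
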